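\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{Step}{Step}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Per}{\operatorname{Per}}

\begin{document}

\title[The sharp trace inequality on the ball]{The sharp $L^p$ Sobolev trace
inequality on the ball and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Sobolev trace embedding, sharp constants, critical exponents,
$p$-Laplacian, capillary isoperimetric inequality}

\begin{abstract}
We extend the sharp trace inequality of Escobar and Beckner on the unit ball
$B\subset\R^N$ to gradient exponents $p\neq2$. Let $p_*$ be the critical trace
exponent and $r=(p(N-3)+2)/(N-p)$. Among the functions with prescribed
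$\|\nabla u\|_{L^p(B)}$ and $\|u\|_{L^r(\p B)}$, the norm
$\|u\|_{L^{p_*}(\p B)}$ is largest for the multiples of $|x-z|^{-(N-p)/(p-1)}$,
$|z|>1$. We prove this, with the cases of equality, for all $2\le p<N$. It also
holds for some $p<2$ and is false for $p<2N/(N+1)$. In the plane it holds
exactly for $4/3\le p<2$.

As applications, we find the value and the extremals of a critical trace quotient
on the ball, we compute optimal second constants, and we obtain a sharp
Lebedev--Milin inequality for the $N$-Laplacian.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$, $1<p<N$, and let $q=p_*=p(N-1)/(N-p)$. The model for critical trace
inequalities is
\begin{equation}\label{half}
K_p^{-1}\Big(\int_{\p\R^N_+}|u|^{q}\Big)^{p/q}\le\int_{\R^N_+}|\nabla u|^p .
\end{equation}
With the best constant $K_p$, equality holds for the multiples of
$$
U_z(x)=|x-z|^{-\gamma},\qquad \gamma=\frac{N-p}{p-1},
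$$
where the pole $z$ lies outside the closed half-space. This is due to Escobar
\cite{Es} and Beckner \cite{Be} for $p=2$, and to Nazaret \cite{Na} in general.
See \cite{MN} for uniqueness and \cite{MZZ} for stability.

On a bounded domain a lower order term is needed, and much less is known.
The best leading constant is still $K_p$ \cite{LZ,Bi}. Fern\'andez Bonder and
Saintier \cite{FS} used concentrating functions $U_z$ to show that, for
$p<(N+1)/2$, the infimum of the trace quotient lies strictly below $K_p^{-1}$ and
is therefore attained; see also \cite{NR}. Arguments of this kind identify
neither the infimum nor the extremals.

Let $B$ be the unit ball and $S=\p B$. Throughout, $\|\nabla u\|_p$ is a norm on
$B$, while $\|u\|_\ell$ is a norm on $S$. For $p=2$ the exact result is
\cite{Es,Be}
\begin{equation}\label{EB}
K_2^{-1}\|u\|_{q}^2\le\|\nabla u\|_2^2+\frac{N-2}{2}\|u\|_2^2 ,
\end{equation}
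with equality precisely for the constants and the multiples of $U_z$, $|z|>1$.
This is the conformal image of \eqref{half}, and that link is lost when
$p\ne2$. The closest result for general $p$ that we know is due to Maggi and
Villani \cite{MV}. Their sharp inequalities on the ball involve the interior
critical norm and do not reduce to \eqref{EB} for $p=2$. Inequalities on the
ball under moment constraints are studied in \cite{Mom}. To our knowledge no
exact form of \eqref{EB} was known for $p\neq2$.

Our starting point is a computation. Call $U=AU_z$, with $A>0$ and $|z|>1$, a
\emph{bubble}. We have
$|\nabla U|^{p-2}\nabla U=(A\gamma)^{p-1}(z-x)/|x-z|^N$, and
$2(z-x)\cdot x=|z|^2-1-|x-z|^2$ on $S$. Hence
\begin{equation}\label{pde}
\Delta_pU=0\ \text{ in }B,\qquad
|\nabla U|^{p-2}\p_\nu U=\alpha U^{q-1}-\beta U^{r-1}\ \text{ on }S,
\end{equation}
where $\alpha=\frac12\gamma^{p-1}(|z|^2-1)A^{p-q}$,
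$\beta=\frac12\gamma^{p-1}A^{p-r}$ and
$$
r=q-\frac2\gamma=\frac{p(N-3)+2}{N-p}.
$$
So the natural lower order term is the norm of $L^r(S)$. Note that
$1\le r<q$, that $r=2$ if $p=2$, and that $r=1$ if $N=2$. Bubbles realize all
values of the energy and of this norm:

\begin{prop}\label{prop}
Let $2N/(N+1)\le p<N$. For all $E,m>0$ there is a bubble $U$, unique up to
rotations, with $\int_B|\nabla U|^p=E$ and $\int_SU^r=m$. The function
$$
\Psi(E,m):=\int_SU^{q}
$$
is smooth and has positive partial derivatives. It extends continuously to
$E=0$ by $\Psi(0,m)=|S|^{1-q/r}m^{q/r}$.
\end{prop}

Formula \eqref{param} below gives $\Psi$ in terms of hypergeometric functions.
Our main result is the following.

\begin{thm}\label{main}
Let $1<p<N$ and suppose that
\begin{equation}\label{range}
p\ge\min\Big\{2,\frac{N+2}3\Big\}\qquad\text{or}\qquad p=\frac{2N}{N+1}.
\end{equation}
Then every $u\in W^{1,p}(B)$ with nonzero trace satisfies
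\begin{equation}\label{ineq}
\int_S|u|^{q}\le\Psi\Big(\int_B|\nabla u|^p,\int_S|u|^r\Big).
\end{equation}
If $(N,p)\ne(2,4/3)$, equality holds if and only if $u$ is constant or $\pm u$
is a bubble.

If instead $1<p<2N/(N+1)$, there are a function $u$ and a bubble $U$ with
$\|\nabla u\|_p=\|\nabla U\|_p$, $\|u\|_r=\|U\|_r$ and $\|u\|_q>\|U\|_q$.
\end{thm}

For $p=2$ this is \eqref{EB}. For $p=2N/(N+1)$ it takes the elementary form
\begin{equation}\label{endpoint}
[u]_2^2\le\frac2{N^2}[\nabla u]_{2N/(N+1)}^2+[u]_{2(N-1)/N}^2 ,
\end{equation}
where square brackets denote norms for the normalized measures on $S$ and $B$.
The theorem settles every exponent when $N=2$. For $N\ge3$ it leaves open the
interval $2N/(N+1)<p<\min\{2,(N+2)/3\}$. We expect \eqref{ineq} to hold there
too, but we have not proved it.

As a first application we solve a minimization problem of the type studied in
\cite{FS}, with the lower order term placed on the boundary. For $b>0$ let
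$$
\lambda(b)=\inf\frac{\|\nabla u\|_p^p+b\|u\|_r^p}{\|u\|_q^p},
$$
the infimum being over the $u\in W^{1,p}(B)$ with nonzero trace.

\begin{thm}\label{quot}
{\rm(i)} Let $2<p<N$. Set $b_*=\infty$ if $p\le(N+1)/2$, and
$$
b_*=\frac{\gamma^{p-1}}2\left(\frac{2\pi^{N/2}\,\Gamma(1-\gamma)}
{\Gamma(1-\frac\gamma2)\,\Gamma(\frac{N-\gamma}2)}\right)^{1-p/r}
\qquad\text{if }p>\frac{N+1}2 .
$$
If $b<b_*$, then $\lambda(b)<K_p^{-1}$. The extremals are the nonzero multiples
of $U_z$, where $|z|$ is uniquely determined by
$\frac12\gamma^{p-1}\|U_z\|_r^{r-p}=b$. If $b\ge b_*$, then
$\lambda(b)=K_p^{-1}$ and there is no extremal.

{\rm(ii)} Let $p<2$ satisfy \eqref{range}. Then
$\lambda(b)=\min\{K_p^{-1},\,b|S|^{p/r-p/q}\}$.
\end{thm}

Thus, for $p>2$, the inequality
$K_p^{-1}\|u\|_q^p\le\|\nabla u\|_p^p+b\|u\|_r^p$ holds if and only if
$b\ge b_*$. The exponent $(N+1)/2$ of \cite{FS} reappears as the value above which
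$U_z$ stays bounded in $L^r(S)$ when its pole reaches the sphere.

The second application is the limit $p\to N$.

\begin{thm}\label{LM}
Let $N\ge3$. For $\varphi\in W^{1,N}(B)$ put
$\mathcal{L}(\varphi)=N\log\big([e^\varphi]_N/[e^\varphi]_{N-2}\big)$. Then
$$
\int_B|\nabla\varphi|^N\ge\frac{|S|}2\int_0^{\mathcal{L}(\varphi)}
(1-e^{-\tau})^{\frac{N-2}2}\,d\tau ,
$$
with equality for $\varphi=\mathrm{const}-\log|x-z|$, $|z|>1$.
\end{thm}

For $N=2$, with $[\,\cdot\,]_0$ read as the geometric mean, this formula is the
classical Lebedev--Milin inequality.

Let us describe the proof of Theorem \ref{main}. As in Talenti's method
\cite{Ta} we work level set by level set, but we record two numbers for each
set: its volume and the area of its trace on $S$. The corresponding
isoperimetric problem is solved by lens-shaped regions \cite{BS}. These regions
were used for $p=1$ in \cite{CFNT}, and a symmetrization with a fixed contact
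angle appears in \cite{LXZ}. Here the contact angle varies with the level and
becomes an unknown of a one-dimensional variational problem.

The key point is that two quantities which measure the deviation of a solution
from a bubble satisfy a linear cooperative system. The maximum principle then
forces them to vanish. One of them is, up to a factor, the logarithmic derivative
of $|\nabla u|u^{-q/p}$, a function familiar from Liouville theorems such as
those of \cite{SZ}.

\subsection*{Organization of the paper}
Section 2 derives Theorems \ref{quot} and \ref{LM} from the main theorem.
Section 3, which does not depend on Section 2, contains the proofs of
Proposition \ref{prop} and Theorem \ref{main}.

\section{Applications of Theorem \ref{main}}

We use two facts established in the proof of Proposition \ref{prop}. Along any
smooth family of bubbles,
\begin{equation}\label{diff}
\frac1p\,d\!\int_B|\nabla U|^p=\frac\alpha q\,d\!\int_SU^q-\frac\beta r\,d\!\int_SU^r .
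\end{equation}
Moreover, $\|\nabla U_z\|_p/\|U_z\|_r$ decreases from $\infty$ to $0$, with
negative derivative, as $|z|$ runs over $(1,\infty)$.

\subsection{Proof of Theorem \ref{quot}}
By Theorem \ref{main} it suffices to consider bubbles and constants. For
$\zeta=|z|>1$ let $X(\zeta)=\|\nabla U\|_p^p$ and $Y(\zeta)=\|U\|_r^p$, where
$U=AU_z$ is normalized by $\|U\|_q=1$. From \eqref{diff},
$$
X'=-b_0(\zeta)Y',\qquad
b_0(\zeta)=\beta\|U\|_r^{r-p}=\tfrac12\gamma^{p-1}\|U_z\|_r^{r-p}.
$$
Since $(X/Y)'<0$, it follows that $Y'>0$. Also
\begin{equation}\label{XY}
(X+bY)'=(b-b_0(\zeta))\,Y'.
\end{equation}

As $\zeta\to\infty$, $U$ tends to a constant and $X+bY\to b|S|^{p/r-p/q}$. As
$\zeta\to1$, dilate by $1/(\zeta-1)$ about $z/\zeta$. The ball becomes a
half-space and the bubble becomes an extremal of \eqref{half}. So
$X\to K_p^{-1}$ by dominated convergence, and $Y\to0$ because $X/Y\to\infty$.

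The integral $\int_SU_z^r=\int_S|x-z|^{2-N-\gamma}$ is strictly decreasing in
$\zeta$ and tends to $0$. Its limit at $\zeta=1$ is finite exactly when
$\gamma<1$, that is, when $p>(N+1)/2$. By \eqref{param} and Gauss's formula for
${}_2F_1$ at $1$, this limit is the expression in parentheses in the definition of
$b_*$.

Now $\gamma(r-p)=p-2$. If $p>2$, then $b_0$ decreases strictly from $b_*$ to $0$,
and (i) follows from \eqref{XY}. If $p<2$, then $b_0$ is strictly increasing. So
the infimum of $X+bY$ is the smaller of its two limits, which is (ii). \qed

\subsection{Proof of Theorem \ref{LM}}
Let $\varphi_z=-\log|x-z|$. Formula \eqref{mean} gives
$$
\mathcal{L}(\varphi_z)=-\log(1-|z|^{-2}),\qquad
\int_B|\nabla\varphi_z|^N=|S|\int_0^{1/|z|}\frac{s^{N-1}}{1-s^2}\,ds .
$$
The substitution $\tau=-\log(1-s^2)$ shows that $\varphi_z$ gives equality.

Traces of functions in $W^{1,N}(B)$ are exponentially integrable, so by
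truncation we may assume that $\varphi$ is bounded. Take any $z$ with
$\|\nabla\varphi_z\|_N>\|\nabla\varphi\|_N$. Put $u=e^{\gamma\varphi}$ and note that
$U_z=e^{\gamma\varphi_z}$. As $p\to N$ we have $\gamma\to0$, $\gamma q\to N$ and
$\gamma r\to N-2$. Therefore
$$
\frac{\|\nabla u\|_p}{\gamma[u]_r}\to\|\nabla\varphi\|_N,\qquad
q\log\frac{[u]_q}{[u]_r}\to\mathcal{L}(\varphi),
$$
and the same limits hold for $U_z$ and $\varphi_z$. For $p$ close to $N$,
Theorem \ref{main} thus gives $[u]_q/[u]_r\le[U_z]_q/[U_z]_r$. Hence
$\mathcal{L}(\varphi)\le\mathcal{L}(\varphi_z)$. Letting $\|\nabla\varphi_z\|_N$
decrease to $\|\nabla\varphi\|_N$ finishes the proof. \qed

\section{Proof of Theorem \ref{main}}

We write $n=N-1$, and $c,C$ denote positive constants that may change from line
to line. We shall often use
$$
\gamma(q-1)=N,\qquad\gamma(r-1)=N-2,\qquad\gamma q=p(\gamma+1),\qquad
(p-1)(\gamma+1)=n .
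$$
Since $\Delta|x|^{-2\ell}=4\ell(\ell+1-\frac N2)|x|^{-2\ell-2}$, Pizzetti's
formula for spherical means gives, for $0\le s<|z|$,
\begin{equation}\label{mean}
\frac1{|S|}\int_S|sx-z|^{-2\ell}
=|z|^{-2\ell}\,{}_2F_1\Big(\ell,\ell+1-\frac N2;\frac N2;\frac{s^2}{|z|^2}\Big).
\end{equation}
Put $y=|z|^{-2}$, $V=|z|^\gamma U_z$ and
$F(y)={}_2F_1(\frac{\gamma r}2,\frac\gamma2;\frac N2;y)$. Then, for every $1<p<N$,
\begin{equation}\label{param}
\begin{gathered}
\int_SV^r=|S|F(y),\qquad
\int_B|\nabla V|^p=\frac{2\gamma^{p-2}}r|S|\,y^{p/2}F'(y),\\
\int_SV^q=|S|\,{}_2F_1\Big(\frac{\gamma q}2,\frac\gamma2+1;\frac N2;y\Big).
\end{gathered}
\end{equation}

\begin{proof}[\bf Proof of Proposition \ref{prop}]
The hypothesis means that $\gamma\le N$. By Euler's integral, $F(y)$ is then the
average of $(1-\tau y)^{-\gamma r/2}$ against a probability measure on
$0\le\tau\le1$. The Cauchy--Schwarz inequality gives $FF''\ge\frac qr(F')^2$, so
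$F'/F^{q/r}$ is nondecreasing. Since $q>p$, the function
$y^{p/2}F'/F^{p/r}$ has positive derivative. It vanishes at $y=0$. It tends to
$\infty$ as $y\to1$: this is clear if $F\to\infty$, and otherwise it follows from
$\nabla U_z\notin L^p(B)$ for $|z|=1$.

This function is a constant multiple of $\|\nabla U_z\|_p^p/\|U_z\|_r^p$. Hence
$(A,|z|)\mapsto(E,m)$ is a diffeomorphism onto $(0,\infty)^2$. Testing
\eqref{pde} with the derivative of $U$ along the family gives \eqref{diff}, so
both partial derivatives of $\Psi$ are positive. The limit $E\to0$ corresponds
to $y\to0$, where $V\to1$.
\end{proof}

For $p=2$, Theorem \ref{main} is \eqref{EB}. The exponents $p\le2N/(N+1)$ are
treated in Step \ref{low}. In Steps \ref{geom}--\ref{concl} we assume that we are
in one of the remaining cases:
$$
\text{(I)}\quad 2<p<N,\qquad\qquad
\text{(II)}\quad \frac{N+2}3\le p<2,\quad (N,p)\ne(2,4/3).
$$
In case (I) we have $\gamma<N-2$, and in case (II) we have $\gamma\le2$. In both
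cases $q>2$.

For $\vartheta,\theta\in(0,\pi)$, the \emph{lens} $L(\vartheta,\theta)\subset B$
is the region bounded by the cap $S\cap\{x_1>\cos\vartheta\}$ and by the piece
$\Sigma$ of a sphere or hyperplane that meets this cap along its rim at the
interior angle $\theta$. Let $\sigma=\cos\theta$. The principal curvature of
$\Sigma$, taken nonnegative when the lens is convex, is
\begin{equation}\label{kappa}
\kappa=\frac{\sin(\theta-\vartheta)}{\sin\vartheta}=\sin\theta\cot\vartheta-\sigma .
\end{equation}
If $\kappa>0$, the lens is $B\cap B_\rho(\zeta e_1)$ with $\zeta>0$ and
\begin{equation}\label{center}
\rho=1/\kappa,\qquad\zeta^2=1+\rho^2+2\rho\sigma .
\end{equation}

For fixed $\vartheta$, the volume increases from $0$ to $|B|$ with $\theta$, with
positive derivative. So lenses are smoothly parametrized by their volume
$v\in(0,|B|)$ and the area $a\in(0,|S|)$ of the cap. Let $I(v,a)$ be the area of
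$\Sigma$. The functions $I$ and $\kappa$ extend continuously to $a=0$, where the
lens is a ball and $\kappa>1$. They also extend to $a=|S|$, where the lens is the
complement of a ball and $\kappa<-1$. Passing to complements leaves $I$
unchanged and acts by
\begin{equation}\label{sym}
(v,a,\sigma,\kappa)\mapsto(|B|-v,\,|S|-a,\,-\sigma,\,-\kappa).
\end{equation}
For every $\sigma\in\R$ we define
$$
J(v,\sigma)=\min_{0\le a\le|S|}\big(I(v,a)-\sigma a\big).
$$

\begin{Step}\label{geom}
{\rm(i)} Let $G\subset B$ have finite perimeter, volume $v\in(0,|B|)$, and a trace
of area $a$ on $S$. Then $\Per(G;B)\ge I(v,a)$.

{\rm(ii)} $I(v,\cdot)$ is strictly convex. The minimum defining $J$ is attained at
$a=0$ if $\sigma\le-1$, at $a=|S|$ if $\sigma\ge1$, and otherwise at the lens with
$\cos\theta=\sigma$. Regard $a,I,\kappa$ in this way as functions of
$(v,\sigma)\in(0,|B|)\times\R$. Then $J$ and $\kappa$ are $C^1$, the function
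$M:=-\kappa_\sigma$ is nonnegative, and
\begin{equation}\label{Jder}
J_v=n\kappa,\qquad J_\sigma=-a,\qquad I\kappa_v=-\kappa^2-M(1+\kappa\sigma).
\end{equation}

{\rm(iii)} For $v\le|B|/2$,
\begin{equation}\label{small}
I\ge cv^{n/N},\qquad a\le(1+Cv^{1/N})I .
\end{equation}
As $v\to0$ we have $\kappa\ge-1-o(1)$ and $J\to-(\sigma-1)_+|S|$, uniformly in
$\sigma$. Finally,
\begin{equation}\label{Mlow}
M\ge cI/v\qquad\text{for lenses with }\vartheta,\theta\le\pi/2 .
\end{equation}
\end{Step}

\begin{proof}[Proof of Step \ref{geom}]
(i) This is classical \cite{BS}, and we recall the argument. Spherical
symmetrization about $e_1$ preserves $v$ and $a$, and it does not increase the total
perimeter $\Per(G;B)+a$; see \cite{CPS}. So we may assume that $G$ has the same
trace as the lens $L$ with data $(v,a)$. If $L=B\cap B_\rho(\zeta e_1)$, apply
the isoperimetric inequality to $G\cup(B_\rho(\zeta e_1)\setminus B)$. If
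$\kappa<0$, pass to complements. If $\kappa=0$, apply the divergence theorem on
$G$ to the constant field $e_1$.

(ii) The first variation of area gives $dI=n\kappa\,dv+\sigma\,da$. The conformal
field $x_1x-\frac12(1+|x|^2)e_1$ is tangent to $S$. Its flow maps lenses to lenses
with the same $\theta$, and takes $v$ from $0$ to $|B|$. Its divergence is $Nx_1$
in $B$ and $nx_1$ on $S$. So along this flow $v$ and $a$ change at the rates
$N\int_Lx_1$ and $na^\flat$, where $a^\flat$ is the area of the flat disc
spanned by the rim. Both rates are positive, since the mirror image of
$L\cap\{x_1<0\}$ is a proper part of $L\cap\{x_1>0\}$.

Thus $v$ is increasing in both $\vartheta$ and $\theta$, and $(v,\sigma)$ are
smooth coordinates on the set of lenses. At fixed $v$, the derivative
$I_a=\sigma$ increases from $-1$ to $1$ with $a$. This proves the convexity, the
description of the minimizer, and the first two identities in \eqref{Jder}.

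For $|\sigma|<1$, the relation $J_{v\sigma}=J_{\sigma v}$ gives
\begin{equation}\label{M}
M=\frac{a_v}n=\frac{a^\flat}{N\int_Lx_1}>0 .
\end{equation}
For $|\sigma|>1$ we have $M=0$. As $\sigma\to\pm1$, locally uniformly in $v$,
$a^\flat\to0$ while $\int_Lx_1$ has a positive limit. So $M$ is continuous.

Now move $\Sigma$ outwards through parallel surfaces at unit speed. Then
$v,\kappa,\sigma$ change at the rates $I$, $-\kappa^2$, $-1-\kappa\sigma$. For
$\kappa>0$ this follows from \eqref{center}, and in general from \eqref{sym} and
continuity. This gives the third identity in \eqref{Jder} for $|\sigma|<1$. For
$|\sigma|\ge1$ it is immediate. In particular $\kappa$ is $C^1$.

(iii) The first estimate is the relative isoperimetric inequality. The
divergence theorem for the field $x$ gives $a\le I+Nv$, which yields the second.
Next, $\kappa\ge\kappa(v,1)\to-1$. For $\sigma\ge1$ we have
$J=I(v,|S|)-\sigma|S|$, and for $\sigma\le1$ we have $J(v,1)\le J\le I(v,0)$. This
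gives the limit of $J$. If $\vartheta,\theta\le\pi/2$, then $\Sigma$ is flat or is at most
a hemisphere, so $I\le Ca^\flat$. Then \eqref{Mlow} follows from \eqref{M}.
\end{proof}

A \emph{profile} is a pair $(t,a)$, where $t:[0,|B|]\to[0,\infty)$ is
nonincreasing and absolutely continuous, $a:(0,|B|)\to[0,|S|]$ is measurable, and
$$
k(v):=I(v,a(v))\,|t'(v)|
$$
belongs to $L^p$. We do not require $a$ to be monotone. Writing $t_1=t(|B|)$, we
set
$$
\cE=\int_0^{|B|}k^p\,dv,\qquad
\cN_\ell=|S|\,t_1^\ell+\ell\int_0^{|B|}t^{\ell-1}a\,|t'|\,dv\quad(\ell\ge1).
$$

\begin{Step}\label{prof}
Every bounded nonnegative $u\in W^{1,p}(B)$ has a profile with
$\cE\le\int_B|\nabla u|^p$ and $\cN_\ell=\int_Su^\ell$ for all $\ell\ge1$.
Moreover, with $p^*=Np/(N-p)$, every profile satisfies
\begin{gather}
\|t\|_{L^{p^*}}+\cN_q^{1/q}\le C\big(\cE^{1/p}+\cN_r^{1/r}\big),\label{ap1}\\
\cN_r\le|S|\,t(\delta)^r+C\delta^{(q-r)/p^*}\|t\|_{L^{p^*}}^{r-1}\,\cE^{1/p}
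\qquad(0<\delta\le|B|/2).\label{ap2}
\end{gather}
\end{Step}

\begin{proof}[Proof of Step \ref{prof}]
Let $t$ be the decreasing rearrangement of $u$, and let
$a(v)=\cH^n(S\cap\{u>t(v)\})$. For $v_1<v_2$ the coarea formula reads
$$
\int_{t(v_2)}^{t(v_1)}\Per(\{u>\tau\};B)\,d\tau=\int_{\{t(v_2)<u<t(v_1)\}}|\nabla u| ,
$$
and the set on the right has measure at most $v_2-v_1$. By the relative
isoperimetric inequality $t$ is locally absolutely continuous. Being bounded and
monotone, it is absolutely continuous. Let $e(v)=\int_{\{u>t(v)\}}|\nabla u|^p$.
Step \ref{geom}(i) and H\"older's inequality give
$$
\int_{v_1}^{v_2}k\le(v_2-v_1)^{1-1/p}\big(e(v_2)-e(v_1)\big)^{1/p}.
$$
So $k^p\le e'$ a.e., which bounds $\cE$. The identity for $\cN_\ell$ is the layer
cake formula.

Now take any profile and let $v_0=|B|/2$. Then
\begin{equation}\label{split}
\cN_\ell=|S|\,t(v_0)^\ell+\ell\int_0^{v_0}t^{\ell-1}a|t'|
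-\ell\int_{v_0}^{|B|}t^{\ell-1}(|S|-a)|t'| .
\end{equation}
By \eqref{small} and \eqref{sym},
\begin{equation}\label{dom}
a|t'|\le Ck\ \text{ on }(0,v_0),\qquad(|S|-a)|t'|\le Ck\ \text{ on }(v_0,|B|).
\end{equation}
Hence $\cN_r\ge|S|t(v_0)^r-Ct(v_0)^{r-1}\cE^{1/p}$, so that
$t(v_0)\le C(\cE^{1/p}+\cN_r^{1/r})$. On the ball of volume $v_0$, the radial
function $t(|B||x|^N)$ has gradient at most $Ck$. Sobolev's inequality now gives
the bound for $\|t\|_{L^{p^*}}$. Finally, for $\delta\le v_0$,
$$
\cN_\ell\le|S|\,t(\delta)^\ell+C\int_0^\delta t^{\ell-1}k .
$$
The remaining estimates follow from H\"older's inequality, since $(q-1)p'=p^*$.
\end{proof}

In Steps \ref{EL}--\ref{rigid}, $(t,a)$ is a profile, with $t$ nonconstant, that
minimizes a functional
\begin{equation}\label{func}
\mathcal F=\Xi(\cE,\cN_r)-\cN_q+\psi(t(0))
\end{equation}
among the profiles with $\cN_r>0$. We assume that $\psi$ is $C^1$ and nondecreasing.
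We also assume that $\Xi$ is nondecreasing in its first variable, and is $C^1$
with $\p_1\Xi>0$ near the values taken by the minimizer. At these values we put
$$
\alpha=\frac q{p\,\p_1\Xi}>0,\qquad\beta=\frac{r\,\p_2\Xi}{p\,\p_1\Xi},\qquad
\eta=\frac{\psi'(t(0))}{p\,\p_1\Xi}\ge0,\qquad
g(t)=\alpha t^{q-1}-\beta t^{r-1}.
$$

\begin{Step}\label{EL}
The functions $t$ and $k$ are positive and $C^1$ on $(0,|B|)$, and
$a=a(v,\sigma)$ with $\sigma=g(t)/k^{p-1}$. There is $\bar\eta\ge0$, with
$\bar\eta=0$ if $t_1>0$, such that
\begin{equation}\label{mom}
\begin{aligned}
k^{p-1}J(v,\sigma)&=-\eta+\int_0^vg'(t)\,a\,|t'|,\\
k^{p-1}J(|B|-v,-\sigma)&=-\bar\eta+\int_v^{|B|}g'(t)\,(|S|-a)\,|t'| .
\end{aligned}
\end{equation}
The variable $s=\int_0^vdv/I$ runs over a bounded interval. If a dot denotes
$d/ds$ and
\begin{equation}\label{D}
D=1+N\kappa\sigma-k^{2-p}g'(t),
\end{equation}
then
\begin{equation}\label{ode}
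\dot t=-k,\qquad\dot k=-(\gamma+1)\kappa k,\qquad
\dot\sigma=D-1-\kappa\sigma,\qquad\dot\kappa=-\kappa^2-MD .
\end{equation}
\end{Step}

\begin{proof}[Proof of Step \ref{EL}]
Describe a profile by $(t_1,\mu,\xi)$, where $\mu=|t'|$ and $\xi=a\mu$. By Step
\ref{geom}(ii), $k=\sup_\sigma(J(v,\sigma)\mu+\sigma\xi)$. So in these variables
the profiles form a convex set and $\cE$ is convex. Note also that
$$
\frac\alpha q\cN_q-\frac\beta r\cN_r=|S|\int_0^{t_1}g+\int_0^{|B|}g(t)\,\xi\,dv,
\qquad t(v)=t_1+\int_v^{|B|}\mu .
$$

Differentiate along the segment that joins the minimizer to another profile
$(\tilde t_1,\tilde\mu,\tilde\xi)$. Dominated convergence applies even if
$1<r<2$ and $t_1=0$. Indeed, on the first half of the segment the function $t$ is
at least half of its initial value, and $t^{r-2}|t'|$ is integrable. Using Fubini's
theorem and the convexity of $\cE$, we obtain
$$
\frac1p(\tilde\cE-\cE)\ge\int_0^{|B|}\big(g(t)(\tilde\xi-\xi)+\Pi\,(\tilde\mu-\mu)\big)\,dv
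-\bar\eta\,(\tilde t_1-t_1).
$$
Here $\Pi(v)=-\eta+\int_0^vg'(t)\xi$ and $\bar\eta=-\Pi(|B|)-|S|g(t_1)$.

Varying $\tilde t_1\ge0$ gives the assertions on $\bar\eta$. Varying
$(\tilde\mu,\tilde\xi)$ on small intervals shows that, for a.e.\ $v$, the pair
$(\mu(v),a(v))$ minimizes $\frac1pI(v,a)^p\mu^p-(g(t)a+\Pi)\mu$. Consequently
$$
w:=k^{p-1}=\max_{0\le a\le|S|}\frac{(g(t)a+\Pi)_+}{I(v,a)}
$$
a.e., and we may take $w$ continuous.

On the open set $\{w>0\}$ the function $t$ is strictly decreasing, hence
positive. There $wI(v,\tilde a)-g(t)\tilde a\ge\Pi$ for all $\tilde a$, with
equality at $a(v)$. This means that
$$
a=a(v,\sigma),\qquad\Pi=wJ(v,g(t)/w).
$$
It follows that $a$ is continuous there, and that $t$ and $\Pi$ are $C^1$. The
$w$-derivative of the right-hand side of the last equation is $J+\sigma a=I>0$, so
$w$ is $C^1$ by the implicit function theorem. Differentiating that equation and using
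\eqref{Jder}, we get
$$
-g'(t)at'=Iw'+n\kappa w-g'(t)at',\qquad\text{that is,}\qquad Iw'=-n\kappa w .
$$
The quotient $\kappa/I$ is bounded when $v$ stays in a compact subset of
$(0,|B|)$. So $w$, which is not identically zero, never vanishes.

We have proved the first line of \eqref{mom}. The second follows from
$J(|B|-v,-\sigma)=J(v,\sigma)+\sigma|S|$. The range of $s$ is bounded by
\eqref{small} and \eqref{sym}. The first two equations in \eqref{ode} are now clear,
and they give $\dot\sigma=n\kappa\sigma-k^{2-p}g'(t)$, which is the third. The last
one follows from $\dot\kappa=I\kappa_v-M\dot\sigma$ and \eqref{Jder}.
\end{proof}

\begin{Step}\label{ends}
As $v\to0$ the following hold.
\begin{enumerate}
\item[(a)] $k$ has a finite positive limit, and $\sigma$ has a finite limit $\sigma_0\ge1$.
Moreover $\sigma_0=1$ if and only if $\eta=0$.
\item[(b)] Suppose $\eta=0$. Then $\limsup D\ge0$. If $\liminf D>0$, then
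$\kappa\to-1$.
\end{enumerate}
The same holds as $v\to|B|$, with $-\sigma,-\kappa,\bar\eta$ in place of
$\sigma,\kappa,\eta$. In particular $g(t_1)<0$. So $\beta>0$, and $t_1>0$ if
$N\ge3$.
\end{Step}

\begin{proof}[Proof of Step \ref{ends}]
Combine \eqref{sym} with $t\mapsto-t$ and $g(\tau)\mapsto-g(-\tau)$. This preserves
$k$, $M$, $D$ and \eqref{ode}, and it exchanges the two lines of \eqref{mom}. So we
only treat $v\to0$. In (a) we use no property of $g$ other than the
integrability of $g'$. In (b) we use only that $g'(t)$ is bounded near the end in
question. This is true at both ends once (a) is known: if $N\ge3$, then $g(0)=0$
and so $t_1>0$, while if $N=2$, then $r=1$ and $q>2$.

(a) For small $v$ we have $\kappa\ge-2$, so $ke^{-2(\gamma+1)s}$ is nonincreasing.
Thus $k\to k_0\in(0,\infty]$, and $\sigma$ has a finite limit $\sigma_0$.

Suppose that $\sigma_0<1$. By \eqref{small}, $J=I-\sigma a\ge cI\ge cv^{n/N}$ for
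small $v$. Since $J\le I(v,0)=Cv^{n/N}$, we also get $a\le Cv^{n/N}$. Then
\eqref{mom} gives
$$
cv^{n/N}\le k^{p-1}J\le Cv^{n/N}\int_{t(v)}^{t(0)}|g'|=o(v^{n/N}),
$$
which is absurd. So $\sigma_0\ge1$, and this forces $k_0<\infty$. Letting $v\to0$
in \eqref{mom} gives $\eta=k_0^{p-1}(\sigma_0-1)|S|$.

(b) Now $\sigma\to1$, and $k^{2-p}g'(t)$ is bounded. We first observe that the
following situation cannot occur on an interval $(0,v_1)$:
\begin{equation}\label{no}
\kappa\text{ is bounded},\qquad|D|\ge c,\qquad0<\sigma<1,\qquad\vartheta\le\pi/2 .
\end{equation}
Indeed, $D$ would have a constant sign, so the last equation in \eqref{ode}
would give $\int_0M\,ds<\infty$. But $M\,ds\ge c\,dv/v$ by \eqref{Mlow}.

Suppose that $\limsup D<0$. Then $\kappa$ is bounded above by \eqref{D}. Since
$\kappa\ge-1-o(1)$, we also have $\dot\sigma=D-1-\kappa\sigma\le-c$ near $0$. As $I$
is bounded, this gives $1-\sigma\ge cs\ge cv$, that is, $\theta\ge c\sqrt v$. A lens
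with $\vartheta\ge\pi/2$ has volume at least $|L(\pi/2,\theta)|\ge c\theta$. So
$\vartheta<\pi/2$ for small $v$, and we are in the situation \eqref{no}.

Suppose next that $\liminf D>0$. Then $\dot\kappa\le0$ near $0$, so $\kappa$ has a
limit in $[-1,\infty]$. Assume this limit exceeds $-1$. Then $\sigma<1$ near $0$,
because $\sigma\ge1$ implies $\kappa<-1$. Also $\kappa+\sigma>0$, so
$\vartheta<\pi/2$ by \eqref{kappa}. If the limit is finite, we are again in the
situation \eqref{no}. If it is infinite, then
$\dot\sigma=n\kappa\sigma-k^{2-p}g'(t)>0$ near $0$. This contradicts
$\sigma<1=\sigma_0$.
\end{proof}

The next step is the heart of the proof.

\begin{Step}\label{rigid}
Either $(t,a)$ is the profile of a bubble and $\cN_q=\Psi(\cE,\cN_r)$, or
$\eta>0$ and $kt^{-q/p}$ is an increasing function of $v$.
\end{Step}

\begin{proof}[Proof of Step \ref{rigid}]
Set
$$
\kappa_0=\frac k{\gamma t},\qquad d=\kappa-\kappa_0,\qquad
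P=\frac{2\alpha}\gamma t^{q-2}k^{2-p},\qquad
Q=\frac{2\beta}\gamma t^{r-2}k^{2-p}.
$$
The functions $\kappa_0,P,Q$ are positive. We have $P-Q=2\kappa_0\sigma$ and
$k^{2-p}g'(t)=\frac N2P-\frac{N-2}2Q$. Therefore
$$
D=N\sigma d+1-Q .
$$
From \eqref{ode} we get $\dot\kappa_0=\kappa_0(\gamma\kappa_0-(\gamma+1)\kappa)$,
and then
\begin{gather*}
\dot d=(\gamma\kappa_0-\kappa)d-MD,\qquad
\dot Q=(N-2-\gamma)Qd,\qquad\dot P=\big((N-\gamma)d-2\kappa\big)P,\\
(1+2\kappa\sigma)^{\textstyle\cdot}=-2\kappa(1+2\kappa\sigma)+2(\kappa-M\sigma)D,
\end{gather*}
together with
\begin{equation}\label{Pf}
\big(\log(kt^{-q/p})\big)^{\textstyle\cdot}=-(\gamma+1)\,d .
\end{equation}

In case (I) let $H=Q-1$ and $j=N$. Then
$$
\dot H=\chi d,\qquad\chi=(N-2-\gamma)Q>0 .
$$
In case (II) let $H=Q-1-2\sigma d=P-(1+2\kappa\sigma)$ and $j=N-2$. Then
\begin{align*}
\dot H&=(N-\gamma)Pd-2\kappa H-2(\kappa-M\sigma)\big((N-2)\sigma d-H\big)\\
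&=\big((N-2)d-2M\sigma\big)H+\chi d,
\end{align*}
where we substituted $2\kappa\sigma=P-1-H$, and where now
$$
\chi=(2-\gamma)P+(N-2)(1+2M\sigma^2)>0 .
$$
In both cases $D=j\sigma d-H$. Hence $(d,H)$ solves a linear system
\begin{equation}\label{coop}
\dot d=f_1d+MH,\qquad\dot H=\chi d+f_2H,
\end{equation}
with continuous coefficients, $M\ge0$ and $\chi>0$.

We shall use the following remark.

\smallskip
\noindent$(*)$ \emph{If $H\neq0$ and $\sigma dH\le0$ near one of the two ends,
then near that end $D$ has the sign of $-H$ and $|D|\ge c$.}
\smallskip

Indeed, $D=j\sigma d-H$ has the sign of $-H$, and $|D|\ge|H|$. Moreover
$(\log|H|)^{\textstyle\cdot}=f_2+\chi d/H$. By Step \ref{ends}(a), $\sigma>0$ near
$v=0$ and $\sigma<0$ near $v=|B|$. So the terms $\chi d/H$ and $-2M\sigma$ can
only make $|H|$ grow as the end is approached. The term $(N-2)d$ of case (II)
vanishes if $N=2$. If $N\ge3$ it has a bounded primitive, by \eqref{Pf} and Step
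\ref{ends}. This proves $(*)$.

Assume first that $(d,H)$ is not identically zero. By \eqref{coop} it is then
nowhere zero. We claim that $dH<0$ everywhere. Otherwise, since \eqref{coop} is
cooperative and $\chi>0$, one of the following holds from some point up to
$v=|B|$.

\emph{$d\ge0$ and $H>0$.} By $(*)$, $\limsup D<0$ as $v\to|B|$. Near that end
$k/(\gamma t)=\kappa_0\le\kappa\le2$, and $k$ has a positive limit. So $t_1>0$
and $\bar\eta=0$. This contradicts Step \ref{ends}(b).

\emph{$d\le0$ and $H<0$.} By $(*)$, $\liminf D>0$ as $v\to|B|$. Near that end
$1+2\kappa\sigma>P>0$. In case (II) this is just $H<0$, and in case (I) it
follows from $1+2\kappa\sigma-P=2\sigma d-H$. Since $\lim\sigma\le-1$, we get
$\limsup\kappa\le1/2$. As $\sigma\le-1$ implies $\kappa>1$, we have $\sigma>-1$
near the end, so $\bar\eta=0$ by Step \ref{ends}(a). Then Step \ref{ends}(b) gives
$\kappa\to1$, a contradiction.

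The claim is proved, and we turn to the end $v=0$. Suppose that $d>0>H$. Then
$\kappa>0$, so $\sigma<1$ and $\eta=0$. By $(*)$, $\liminf D>0$, and Step
\ref{ends}(b) gives $\kappa\to-1$, which is absurd. So $d<0<H$ everywhere. Then
$\limsup D<0$ by $(*)$, and Step \ref{ends}(b) shows that $\eta>0$. In view of
\eqref{Pf}, this is the second alternative.

Assume finally that $d\equiv H\equiv0$. Then $D=0$, $\kappa=\kappa_0>0$ and
$1+2\kappa\sigma=P>0$, which forces $|\sigma|<1$. So the lens with data $(v,a(v))$
is $B\cap B_\rho(\zeta e_1)$, with $\rho$ and $\zeta$ given by \eqref{center}.
By \eqref{ode}, $\dot\rho=1$, $\dot\zeta=0$ and $\dot t/t=-\gamma/\rho$. Moreover
$\zeta^2-1=\rho^2P>0$. Hence $t=A\rho^{-\gamma}$ and $k=A\gamma\rho^{-\gamma-1}$
for some $A>0$. This is the profile of $U=AU_{\zeta e_1}$, and
$\cE=\int_B|\nabla U|^p$.
\end{proof}

\begin{Step}\label{concl}
Every profile with $\cN_r>0$ satisfies $\cN_q\le\Psi(\cE,\cN_r)$.
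\end{Step}

\begin{proof}[Proof of Step \ref{concl}]
Let $E,m_r,m_q$ be the values of $\cE,\cN_r,\cN_q$ for the given profile. Fix
$0<\epsilon<m_r/2$ and an even integer $l>\max\{q/p,q/r\}$. For $\Lambda>0$, and
for $T$ larger than the maximum of the given profile, consider
$$
\mathcal F=\epsilon\cE+\Lambda(\cE-E)_+^l+\Lambda(\cN_r-m_r)^l-\cN_q+(t(0)-T)_+^2 .
$$
This has the form \eqref{func}, and its value at the given profile is
$\epsilon E-m_q$. By \eqref{ap1} we can fix $\Lambda$, independent of $T$, so large
that $\mathcal F\le\epsilon E-m_q$ implies
\begin{equation}\label{box}
\cE\le E+\epsilon,\qquad|\cN_r-m_r|\le\epsilon .
\end{equation}
On this sublevel set we then have $\cN_q\le C$, $\|t\|_{L^{p^*}}\le C$ and
$t(0)\le T+C$. Here and in the rest of this step, constants do not depend on $T$.

The minimum of $\mathcal F$ is attained. Indeed, along a minimizing sequence $t$
is uniformly bounded, and $\mu=|t'|$ and $\xi=a\mu$ are bounded in $L^p_{\rm loc}$.
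After extraction, $t$ converges locally uniformly in $(0,|B|)$ and $\mu,\xi$
converge weakly in $L^p_{\rm loc}$. The limit is a profile. The quantities $t(0)$
and $\cE$ are lower semicontinuous, by monotonicity and by convexity
respectively. The quantities $\cN_r$ and $\cN_q$ pass to the limit by
\eqref{split} and \eqref{dom}.

We show that, for large $T$, a minimizer cannot satisfy the second alternative of
Step \ref{rigid}. Suppose it does, so that $t(0)>T$. By \eqref{box},
$\alpha\ge c$ and $\beta\le C$. By \eqref{ap2} and $\cN_r\ge m_r/2$, there is
$\delta>0$, independent of $T$, with $t(\delta)\ge c$. We can therefore choose
$v_1\in(\delta/2,\delta)$ with $k(v_1)\le C$ and $c\le t(v_1)\le C$. Since
$kt^{-q/p}$ is increasing, $k\le Ct^{q/p}$ on $(0,v_1)$. So there is
$T_0\ge t(v_1)$, independent of $T$, such that
$$
\sigma=\frac{g(t)}{k^{p-1}}\ge c\,t^{q/p-1}>1\qquad\text{wherever }t\ge T_0 .
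$$
At these points $a=|S|$. Hence $\cN_q\ge|S|(T^q-T_0^q)$, which is impossible for
large $T$.

So, for large $T$, the minimizer is constant or is the profile of a bubble. In
both cases $\cN_q=\Psi(\cE,\cN_r)$. From $-\cN_q\le\mathcal F\le\epsilon E-m_q$ and
\eqref{box} we get $m_q\le\epsilon E+\Psi(E+\epsilon,m_r+\epsilon)$. Now let
$\epsilon\to0$.
\end{proof}

It remains to treat the smallest exponents.

\begin{Step}\label{low}
The assertions of Theorem \ref{main} hold for $1<p\le2N/(N+1)$.
\end{Step}

\begin{proof}[Proof of Step \ref{low}]
Let first $p=2N/(N+1)$, so that $\gamma=N$, $q=2$, $r=2n/N$ and $p'=2N/n$. Then
\eqref{param} becomes
$$
[V]_r^2=(1-y)^{-N},\qquad[\nabla V]_p^2=N^2y(1-y)^{-N-1},\qquad
[V]_2^2=(1+y)(1-y)^{-N-1}.
$$
So bubbles give equality in \eqref{endpoint}, and \eqref{endpoint} is the same as
\eqref{ineq}.

Every harmonic polynomial $h$ satisfies
\begin{equation}\label{Car}
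[\nabla h]_{2N/n}^2\le\frac1{|S|}\int_S|\nabla h|^2 .
\end{equation}
For $N=2$ this is Carleman's inequality \cite{Ca} for the holomorphic function
$\p_1h-i\p_2h$. For $N\ge3$, the function $|\nabla h|^{(N-2)/n}$ is subharmonic
\cite{SW}, so it is at most the harmonic extension of its boundary values. By
Hang, Wang and Yan \cite{HWY}, harmonic extension has norm $1$ from
$L^{2n/(N-2)}(S)$ to $L^{2N/(N-2)}(B)$ for the normalized measures. This gives
\eqref{Car}.

Expand $u|_S=\sum_{j\ge0}u_j$ in spherical harmonics, and put
$$
h=\sum_{j=1}^{l}\frac{|x|^ju_j(x/|x|)}{2j+N-2},\qquad
Z_l=\sum_{j=1}^l\frac{j\,[u_j]_2^2}{2j+N-2}.
$$
The right-hand side of \eqref{Car} equals $Z_l$, and the mean of
$\nabla u\cdot\nabla h$ over $B$ equals $NZ_l$. By H\"older's inequality,
$N^2Z_l\le[\nabla u]_p^2$. Letting $l\to\infty$,
\begin{equation}\label{last}
[u]_2^2-\frac2{N^2}[\nabla u]_p^2\le[u_0]_2^2+\sum_{j\ge1}\frac{N-2}{2j+N-2}[u_j]_2^2
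\le[u]_{2n/N}^2 .
\end{equation}
The last inequality is trivial for $N=2$. For $N\ge3$ it is the dual of
\eqref{EB}, that is, Lieb's sharp Hardy--Littlewood--Sobolev inequality on the
sphere \cite{Li,Be}. Its cases of equality are the constants and the multiples of
$|x-z|^{-N}$, $|z|>1$. This proves \eqref{endpoint}. A function giving equality
in \eqref{endpoint} has the least energy for its trace, so it is $p$-harmonic.
For $N\ge3$ it also gives equality in \eqref{last}, and hence it is a constant or
a multiple of $U_z$.

Now let $p<2N/(N+1)$, so that $q<2$. Take $0\le\phi\in C_c^\infty(\R^N)$ with
$\phi(0)>0$, and let $u=1+\phi((x-e_1)/\epsilon)$. As $\epsilon\to0$, the ratio
$[\nabla u]_p/[u]_r$ is of order $\epsilon^{n/q}$. Since
$((1+\phi)^\ell-1)/\ell$ is strictly increasing in $\ell$ where $\phi>0$, we also
have $[u]_q/[u]_r\ge1+c\epsilon^n$. By \eqref{param}, as $y\to0$,
$$
[\nabla V]_p/[V]_r=\gamma\sqrt y\,(1+O(y)),\qquad[V]_q/[V]_r=1+O(y).
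$$
So there is a bubble $U$ with the same energy and $L^r$ norm as $u$, for which
$y=O(\epsilon^{2n/q})=o(\epsilon^n)$. For small $\epsilon$ we get
$\|u\|_q>\|U\|_q$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Only cases (I) and (II) remain. Apply Steps \ref{prof} and \ref{concl} to
$\min\{|u|,T\}$ and let $T\to\infty$. Since $\Psi$ is monotone, we obtain
\eqref{ineq}. Constants and bubbles give equality by the definition of $\Psi$.

Conversely, let $u$ be nonconstant and give equality. It is enough to show that
$|u|$ is a bubble, since a Sobolev function whose modulus is bounded away from
zero has constant sign. So we assume $u\ge0$. As $\p_1\Psi>0$, the function $u$
has the least energy for its trace, and hence it is $p$-harmonic.

We first show that $u$ is bounded. Let $u_T=(u-T)_+$ with $T$ large. Comparing
the equality for $u$ with \eqref{ineq} for $\min\{u,T\}$ gives
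$\int_B|\nabla u_T|^p\le C\int_S(u^q-T^q)_+$. Since $u_T$ vanishes on at least
half of $B$, the trace inequality yields
$$
\|u_T\|_q^p\le C\int_B|\nabla u_T|^p\le C\|u_T\|_q^q+CT^{q-1}\omega(T),\qquad
\omega(T)=\int_Su_T .
$$
The first term on the right can be absorbed for large $T$. By H\"older's
inequality, $\omega\le\|u_T\|_q(-\omega')^{1/q'}$. Therefore
$\omega^{q'/p'}\le CT^{q/p}(-\omega')$. If $\omega$ never vanished, integration
over $(T,\infty)$ would give $\omega(T)\ge cT^{1-q}$. This contradicts
$T^{q-1}\omega(T)\le\int_{S\cap\{u>T\}}u^q\to0$. So $u_T=0$ on $S$, and then in
$B$, for some $T$.

By Steps \ref{prof} and \ref{concl}, the profile of $u$ satisfies
$\cE=\int_B|\nabla u|^p$ and minimizes $\Psi(\cE,\cN_r)-\cN_q$. Step \ref{rigid},
with $\eta=0$, shows that it is the profile of a bubble $AU_z$. In particular
$k=h(t)$, where $h(\tau)=A\gamma(\tau/A)^{q/p}$. By the coarea formula and Step
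\ref{geom}(i),
$$
\int_Bh(u)^{p-1}|\nabla u|\ge\int_0^{|B|}k^p\,dv=\int_Bh(u)^p=\int_B|\nabla u|^p .
$$
So H\"older's inequality is an equality, and $|\nabla u|=h(u)$ a.e.

Thus $\rho=(u/A)^{-1/\gamma}$ satisfies $|\nabla\rho|=1$, and $\Delta_pu=0$ reads
$\operatorname{div}(\rho^{-n}\nabla\rho)=0$. Hence $\rho^{2-N}$ (or $\log\rho$ if
$N=2$) is harmonic, and $\rho$ is smooth. The function $f=\rho^2/2$ satisfies
$|\nabla f|^2=2f$ and $\Delta f=N$. Bochner's formula gives
$|\nabla^2f|^2=N=(\Delta f)^2/N$, so $\nabla^2f$ is the identity. It follows that
$\rho=|x-z'|$ for some $z'$. As $\rho\ge|z|-1>0$ in $B$, we have $|z'|>1$, and
$u=AU_{z'}$ is a bubble.
\end{proof}

\end{document}
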